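\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Stars and the inverse problem for correspondence packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correspondence packing number of a graph is the least list size for which every correspondence-cover splits into disjoint colourings. Cambie and H\"am\"al\"ainen showed that this parameter takes every positive integer value other than $3$. Their proof compares two threshold functions for complete bipartite graphs, both estimated in terms of the number of Latin squares.

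We give a short proof of their theorem. For every $k\ge3$, we describe an explicit bipartite graph, built from stars, whose correspondence packing number is $k+1$. The only outside result needed is Hall's marriage theorem, and the comparison of thresholds is replaced by the inequality $k!<(k+1)!$.
\end{abstract}

\section{Introduction}

List colouring~\cite{ERT80} and its generalisation, correspondence colouring~\cite{DvPo18}, ask for one colouring of a graph that respects restrictions at the vertices. In the packing variants, one asks for a partition of all the lists into such colourings. The least list size that guarantees this in the correspondence setting is the correspondence packing number $\chi_c^\star(G)$, introduced by Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK21}. Precise definitions follow in Subsection~\ref{subsec:def}.

The inverse problem for this parameter is to find its image $\Im(\chi_c^\star)$, the set of values it takes on graphs. By~\cite[Thm.~9 and Prop.~24]{CCDK21}, we have $\chi_c^\star(K_{d,t})=2d$ once $t$ is large, so all even values occur. The value $3$ does not, because forests have correspondence packing number at most $2$ and cycles have correspondence packing number $4$~\cite{CCDK23}. Cambie and H\"am\"al\"ainen proved that there is no further gap.

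\begin{theorem}[\cite{CH23}]\label{thr:main}
A positive integer $z$ is the correspondence packing number of some graph if and only if $z\ne3$. That is,
$$\Im(\chi_c^\star)=\mathbb Z^+\setminus\{3\}.$$
\end{theorem}

To obtain the odd values, they show that $\chi_c^\star(K_{d,t})$ reaches $2d-1$ before it reaches $2d$ as $t$ grows. For this they enumerate the non-extendable partial packings for two list sizes, with three types of obstruction for the smaller size. A greedy covering argument turns these counts into bounds on the two thresholds, which are compared numerically for $3\le d\le11$ and by estimates for $d\ge12$. We are not aware of another proof of Theorem~\ref{thr:main}, although smaller examples exist for particular values; for instance, $K_5$ minus an edge attains $5$~\cite{CCZ23}.

All of these steps can be avoided by working with different graphs.

\begin{definition}\label{def:G}
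Let $k\ge3$ and $m=\lfloor k/2\rfloor$. Take $(k!)^m$ disjoint stars, each with $k!/m!$ leaves. The graph $G_k$ is obtained by adding vertices $u_1,\ldots,u_m$ and joining each of them to every leaf.
\end{definition}

We keep the words \emph{centre} and \emph{leaf} for the vertices of the stars. So $G_k$ is bipartite with the leaves as one class, and the neighbours of a leaf are its centre and $u_1,\ldots,u_m$.

\begin{theorem}\label{thr:G}
For every $k\ge3$, we have $\chi_c^\star(G_k)=k+1$. More precisely,
\begin{enumerate}
\item\label{itm:lower} some $k$-fold cover of $G_k$ has no packing, and
\item\label{itm:upper} every $(k+1)$-fold cover of $G_k$ has a packing.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. Reserving part of the graph for each packing of a few vertices is the idea behind~\cite[Prop.~24]{CCDK21}. Lemma~\ref{lem:latin} is a standard consequence of Hall's theorem, which in this Latin square form is used in~\cite{CH23}, together with a union bound over vertices. The closest precedent for part~\ref{itm:upper} is in the work of Cranston and Smith-Roberge on triangle-free planar graphs~\cite[Sec.~2]{CSR24}. For $5$-fold covers, they pack a vertex ahead of four neighbours of degree $3$, using what is essentially the case $m=2$ of Lemma~\ref{lem:block}. Our contribution is the graph $G_k$, in which the stars are large enough for part~\ref{itm:lower} and small enough for part~\ref{itm:upper}. Everything taken from these papers is proved again below.

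The two parts of Theorem~\ref{thr:G} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thr:main} is deduced in Section~\ref{sec:image}. Section~\ref{sec:conc} contains some remarks and a question.

\subsection{Definitions, preliminaries and notation}\label{subsec:def}

Graphs are finite and simple. We write $[k]=\{1,\ldots,k\}$ and $S_k$ for the set of permutations of $[k]$, which we compose from right to left. A permutation $\pi'$ is a \emph{derangement of} $\pi$ if $\pi'(j)\ne\pi(j)$ for all $j$. A \emph{common derangement} of several permutations is a derangement of each of them.

A \emph{$k$-fold (correspondence-)cover} of a graph $G$ consists of a list $L(v)$ of $k$ colours for each vertex $v$, and a matching between $L(u)$ and $L(v)$ for each edge $uv$. A \emph{colouring} picks one colour from each list such that no two picked colours are matched. A \emph{packing} consists of $k$ colourings $c_1,\ldots,c_k$ that are pairwise different at every vertex. We call $G$ \emph{$k$-packable} if all its $k$-fold covers have a packing, and $\chi_c^\star(G)$ is the least $k\ge1$ for which $G$ is $k$-packable.

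As noted for lists in~\cite{CCDK21}, a $k$-packable graph is also $(k+1)$-packable. Indeed, a $(k+1)$-fold cover contains a $k$-fold cover and hence has a colouring. Deleting the colours of this colouring leaves a $k$-fold cover, whose packing supplies the other $k$ colourings. Thus the two parts of Theorem~\ref{thr:G} do imply $\chi_c^\star(G_k)=k+1$.

Enlarging a matching never creates a packing, so we only need to consider covers with perfect matchings. Identifying each list with $[k]$, the matching of an edge $uv$ becomes a permutation $\sigma_{uv}\in S_k$, where colour $a$ at $u$ is matched to colour $\sigma_{uv}(a)$ at $v$, and $\sigma_{vu}=\sigma_{uv}^{-1}$. Put $\vec c_v(j)=c_j(v)$. A packing is then a choice of $\vec c_v\in S_k$ for every vertex $v$ such that
\begin{equation}\label{eq:packing}
\vec c_v \text{ is a derangement of } \sigma_{uv}\vec c_u \text{ for every edge } uv.
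\end{equation}
This condition is the same for $uv$ as for $vu$.

We use Hall's theorem in the following form.

\begin{theorem}[Hall~\cite{Hal35}]\label{thr:hall}
If finite sets $A_1,\ldots,A_n$ have no system of distinct representatives, then $\abs{\bigcup_{j\in J}A_j}<\abs J$ for some $J\subseteq[n]$.
\end{theorem}

\section{On a $k$-fold cover of $G_k$ without a packing}\label{sec:lower}

The cover has one star for each possible packing of $u_1,\ldots,u_m$. Within that star, it has one leaf for each way in which the first $\lceil k/2\rceil$ colourings can colour the centre. For example, let $k=4$. The leaf reserved for the actual choices sees
$$\begin{pmatrix}1&2&3\\2&3&1\end{pmatrix},$$
where the rows list the colours forbidden in $c_1$ and $c_2$, and the columns correspond to the centre, $u_1$ and $u_2$. Both colourings then need colour $4$ at this leaf.

\begin{proof}[Proof of Theorem~\ref{thr:G}~\eqref{itm:lower}]
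Let $r=k-m$, so that $r\le m+1\le k$. There are $k!/m!$ injections $f\colon[r]\to[k]$. We can therefore label the centres as $x_\alpha$ with $\alpha=(\alpha_1,\ldots,\alpha_m)\in (S_k)^m$, and the leaves of $x_\alpha$ as $y_{\alpha,f}$ with $f$ such an injection.

Let $\rho\in S_k$ be the cycle $(1\ 2\ \cdots\ m{+}1)$. For each leaf $y=y_{\alpha,f}$, set
$$\sigma_{u_iy}=\rho^i\alpha_i^{-1}\qquad\text{for } i\in[m],$$
and let $\sigma_{x_\alpha y}$ be any permutation that sends $f(j)$ to $j$ for all $j\in[r]$.

Suppose that this cover has a packing. Take $\alpha=(\vec c_{u_1},\ldots,\vec c_{u_m})$, let $f$ be the restriction of $\vec c_{x_\alpha}$ to $[r]$, and consider $y=y_{\alpha,f}$. For $j\in[r]$, condition~\eqref{eq:packing} says that $\vec c_y(j)$ lies outside
$$\{j,\rho(j),\ldots,\rho^m(j)\}=[m+1].$$
So $\vec c_y$ maps $[r]$ injectively into $[k]\setminus[m+1]$. This set has only $r-1$ elements, a contradiction.
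\end{proof}

\section{On packing the $(k+1)$-fold covers of $G_k$}\label{sec:upper}

With one more colour, a leaf can only fail to be packed if its neighbours form a Latin square of order $m+1$.

\begin{lemma}\label{lem:latin}
Let $n\ge2m+1$ and suppose that $\pi_0,\ldots,\pi_m\in S_n$ have no common derangement. Then $n=2m+1$, and there are sets $J,C\subseteq[n]$ of size $m+1$ such that $\{\pi_0(j),\ldots,\pi_m(j)\}=C$ for all $j\in J$.
\end{lemma}

\begin{proof}
Write $F_j=\{\pi_0(j),\ldots,\pi_m(j)\}$. The sets $[n]\setminus F_j$ have no system of distinct representatives. By Theorem~\ref{thr:hall}, there is a non-empty $J\subseteq[n]$ for which $C=\bigcap_{j\in J}F_j$ satisfies $n-\abs C<\abs J$. In particular, $C$ is non-empty. Each $F_j$ has at most $m+1$ elements, and each element of $[n]$ belongs to $F_j$ for at most $m+1$ indices $j$. Hence $\abs C\le m+1$ and $\abs J\le m+1$. Since $\abs J+\abs C\ge n+1\ge2m+2$, equality holds throughout.
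\end{proof}

The key point is that $\pi_1,\ldots,\pi_m$ already determine this Latin square when $m\ge2$.

\begin{lemma}\label{lem:block}
Let $m\ge2$ and $\pi_1,\ldots,\pi_m\in S_{2m+1}$. There are at most $m!$ permutations $\tau\in S_{2m+1}$ such that $\tau,\pi_1,\ldots,\pi_m$ have no common derangement.
\end{lemma}

\begin{proof}
Let $\tau$ and $\tau'$ be such permutations, and let $(J,C)$ and $(J',C')$ be the sets given by Lemma~\ref{lem:latin}. Write $P_j=\{\pi_1(j),\ldots,\pi_m(j)\}$. For $j\in J$, the set $P_j$ consists of $m$ elements of $C$, and $\tau(j)$ is the remaining one. Moreover, $\pi_i(J)=C$ for every $i\in[m]$. The same statements hold for $\tau'$, $J'$ and $C'$.

As $\abs J+\abs{J'}>2m+1$, we can pick $j\in J\cap J'$. For any $j'\in J'$, the sets $P_j$ and $P_{j'}$ are $m$-subsets of $C'$, so they intersect because $2m>m+1$. Since $P_j\subseteq C$, this gives $\pi_i(j')\in C$ for some $i$, and thus $j'\in J$.

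It follows that $J'=J$ and $C'=\pi_1(J)=C$, so $\tau'$ agrees with $\tau$ on $J$. Only $m!$ permutations of $[2m+1]$ agree with $\tau$ on these $m+1$ positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:G}~\eqref{itm:upper}]
Take a $(k+1)$-fold cover of $G_k$ and choose $\vec c_{u_1},\ldots,\vec c_{u_m}$ arbitrarily. For a leaf $y$ with centre $x$, say that $y$ \emph{blocks} $\tau\in S_{k+1}$ if
$$\sigma_{xy}\tau,\quad \sigma_{u_1y}\vec c_{u_1},\quad\ldots,\quad\sigma_{u_my}\vec c_{u_m}$$
have no common derangement. If $k$ is odd, then $k+1=2m+2$, and $y$ blocks nothing by Lemma~\ref{lem:latin}. If $k$ is even, then $k+1=2m+1$ with $m\ge2$, and $y$ blocks at most $m!$ permutations by Lemma~\ref{lem:block}. In either case, the leaves of one star together block at most
$$\frac{k!}{m!}\cdot m!=k!<(k+1)!$$
permutations. For each centre $x$, let $\vec c_x$ be a permutation blocked by none of its leaves. For each leaf $y$, let $\vec c_y$ be a common derangement of the permutations displayed above, with $\tau=\vec c_x$. The leaves form one class of the bipartition, so~\eqref{eq:packing} holds for all edges.
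\end{proof}

\section{$\Im(\chi_c^\star)=\mathbb Z^+\setminus\{3\}$}\label{sec:image}

Only the values below $4$ remain. We include the parity argument of~\cite{CCDK23} for completeness.

\begin{proof}[Proof of Theorem~\ref{thr:main}]
By Theorem~\ref{thr:G}, every $z\ge4$ is attained by $G_{z-1}$.

Every forest is $2$-packable: order its vertices so that each has at most one earlier neighbour, and use that every permutation of $[2]$ has a derangement. As $K_1$ is $1$-packable and $K_2$ is not, these two graphs attain $1$ and $2$.

Finally, suppose that $\chi_c^\star(G)=3$. Then $G$ is not a forest, so it contains a cycle $v_1v_2\cdots v_\ell$. Consider the $3$-fold cover in which $\sigma_{v_\ell v_1}$ is a transposition and all other edges carry the identity. Two permutations of $[3]$ that are derangements of each other differ by a $3$-cycle, so they have the same sign. A packing of this cover would therefore satisfy
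$$\sgn\vec c_{v_1}=\sgn\vec c_{v_2}=\cdots=\sgn\vec c_{v_\ell}=-\sgn\vec c_{v_1},$$
which is impossible.
\end{proof}

\section{Conclusion}\label{sec:conc}

One family of graphs attains all values $z\ge4$, odd and even. The exception $z=3$ is visible in the proof. For $k=2$ we would have $m=1$, and then Lemma~\ref{lem:block} fails: a single leaf blocks three of the six permutations of $[3]$, namely all those of one sign.

The graphs $G_k$ are not complete bipartite, so the estimates in~\cite{CH23} for the thresholds of $K_{d,t}$, which are of interest in their own right, do not follow from our argument. Nor are these graphs small: the value $5$ is attained by $G_4$ on $7490$ vertices, whereas five vertices suffice~\cite{CCZ23}. This suggests a quantitative version of the inverse problem.

\begin{question}
Is there a constant $A$ such that every positive integer $z\ne3$ is the correspondence packing number of a graph with at most $Az$ vertices?
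\end{question}

\end{document}
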